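\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\B}{\mathfrak B}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\mab}{m_{\mathrm{ab}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{prf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hspace*{\fill}\textbf{qed.}\par\medskip}

\begin{document}
\title{Pointed Hopf algebras and the extent of\\ Kaplansky's tenth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there are only finitely many complex pointed Hopf algebras of dimension $n$ exactly when $n$ is cube-free, the cube of a prime, $16$ or $24$. We also find the order of magnitude of the number of parameters when $n$ is odd or the coradical is commutative: it is linear in the exponents of the odd primes in $n$, but quadratic in the exponent of $2$.
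\end{abstract}

\section{Introduction}
Kaplansky's tenth conjecture predicted that in characteristic zero each dimension carries only finitely many Hopf algebras. This is true for semisimple Hopf algebras \cite{St}. In general it was refuted by families of pointed ones \cite{AS1,BDG,Ge}, and such families occur already in dimension $32$ \cite{Gr1}.

Masuoka \cite{M} noticed that the members of these families are \emph{quasi-isomorphic}, that is, $2$-cocycle deformations of one another. Didt \cite{D} extended this to all linking parameters and to the root vector parameters of type $A$. Finiteness up to quasi-isomorphism fails in general \cite{EG}. Didt conjectured it for pointed Hopf algebras of odd dimension with commutative coradical, and he expected even and odd dimensions to behave in essentially different ways.

His conjecture now follows from the work of Angiono \cite{A} and of Angiono and Garc\'{\i}a Iglesias \cite{AG}, and by \cite{AHV} the condition on the coradical can be dropped. These results say that the families collapse. They do not say in which dimensions families occur or how large they are. Moreover \cite{AG} holds in every dimension, so it shows no difference between even and odd. We settle the first question, with no restriction on the group of group-like elements:
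\begin{quote}
There are only finitely many pointed Hopf algebras of dimension $n$ if and only if $n$ is cube-free, the cube of a prime, $16$ or $24$.
\end{quote}
The difference between even and odd appears in the answer to the second question.

All Hopf algebras are over $\C$. For a finite dimensional Hopf algebra $H$ let $t(H)$ be the least transcendence degree of an algebraically closed subfield of $\C$ over which $H$ is defined. The \emph{number of parameters} in dimension $n$ is
$$m(n):=\max\{t(H): H\text{ pointed},\ \dim H=n\}.$$
We write $\mab(n)$ for the maximum over those $H$ whose coradical is commutative.

We have $m(n)=0$ exactly when there are finitely many isomorphism classes. Indeed, the pointed Hopf algebra structures on $\C^n$ form a variety over $\mathbb Q$, and the classes are the orbits of $GL_n$. If there are finitely many orbits, each is defined over $\Qb$ and has a $\Qb$-point. If $m(n)=0$, there are countably many orbits, hence finitely many, because $\C$ is uncountable.

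For $n=\prod p^{v_p}$ put
$$\kappa(n):=\sum_{p:\ v_p\ge 3}v_p .$$
We will show that $m(n)$ lies between $\kappa(n)/5-1$ and a constant multiple of $\kappa(n)$ for odd $n$, and that
$$\mab(p^v)=v+O(\sqrt v)\quad(p>7\text{ prime}),\qquad \mab(2^v)=\tfrac12v^2-v\log_2v+O(v).$$

We now fix notation and state the results we use. Let $H$ be pointed of dimension $n$, with group of group-like elements $G$. The graded Hopf algebra of the coradical filtration is $\gr H=R\#\C G$. The degree one part $V=\bigoplus_gV_g$ of $R$ is a Yetter-Drinfeld module over $G$, and $R$ contains the Nichols algebra $\B(V)$, see \cite{AS2}. By the Nichols-Zoeller theorem
\begin{equation}\label{nz}
|G|\cdot\dim\B(V)\quad\text{divides}\quad n .
\end{equation}
Put $P_g:=\{x\in H:\Delta(x)=x\ot1+g\ot x\}$, so that $P_g/\C(1-g)\simeq V_g$. Let $\tau$ be the Yetter-Drinfeld automorphism of $V$ which acts on $V_g$ as $g$. A homogeneous vector fixed by $\tau$ would generate a polynomial ring in $\B(V)$. So $\tau$ has no eigenvalue $1$, and
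\begin{equation}\label{central}
\text{an element of $P_g$ that commutes with $g$ is a multiple of $1-g$.}
\end{equation}

We call $V$ \emph{diagonal} if its braiding is $x_i\ot x_j\mapsto q_{ij}x_j\ot x_i$ in some basis $x_1,\dots,x_\theta$. This holds if $G$ is abelian, and also if $n$ is odd \cite[Theorem 1.1]{AHV}. Comparing the two descriptions of the braiding, we see that $g\in G$ acts on $V$ as $D_i:x_j\mapsto q_{ij}x_j$ whenever $x_i$ has a non-zero component in $V_g$. Hence $\tau(x_i)=q_{ii}x_i$. It also follows that $V$, and the dual of $R$ whenever it is generated in degree one, are Yetter-Drinfeld modules over the abelian group $\langle D_1,\dots,D_\theta\rangle$. This is how results stated for abelian groups apply. We fix a $\Qb$-form of $V$ and take the $x_i$ in it.

Two vertices $i\ne j$ are \emph{adjacent} if $q_{ij}q_{ji}\ne1$. Let $q$ be the bicharacter of $\mathbb Z^\theta$ with $q(\alpha_i,\alpha_j)=q_{ij}$. For diagonal $V$ the following is known.
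\begin{itemize}
\item $R=\B(V)$ \cite{A}.
\item There is a finite set $\Delta_+$ of positive roots, each supported on one connected component, with $\dim\B(V)=\prod_{\alpha\in\Delta_+}N_\alpha$. Here $N_\alpha>1$ is the order of the \emph{label} $q(\alpha,\alpha)$, and it divides $|G|$. If $i,j$ are adjacent, then $\alpha_i+\alpha_j$ is a root. If in addition $q_{ii}\ne-1$ and $q_{ii}q_{ij}q_{ji}\neq1$, then $2\alpha_i+\alpha_j$ is a root. See \cite{AA}.
\item The ideal $I\subset T(V)$ defining $\B(V)$ is generated by $\mathbb Z^\theta$-homogeneous relations of three kinds \cite[Theorem 3.1]{A}:
\begin{enumerate}
\item[(a)] powers $x_\alpha^{N_\alpha}$, at most one for each $\alpha\in\Delta_+$;
\item[(b)] commutators $x_ix_j-q_{ij}x_jx_i$ of non-adjacent vertices $i<j$;
\item[(c)] a bounded number of further relations for each connected set of two, three or four vertices.
\end{enumerate}
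\item No relation in this list has the same degree and the same character as a generator \cite[Section 6]{AKM}. Thus, with $M:=I/(VI+IV)$, every Yetter-Drinfeld morphism $M\to V$ is zero.
\item Apart from finitely many root systems, the connected diagrams in Heckenberger's classification belong to the Cartan, super and standard series of types $A$ to $D$ \cite{H,AA}. From these lists, there is an absolute constant $c$ such that each vertex has at most $c$ neighbours and the roots of each component have at most $c$ different labels.
\end{itemize}

Most of our examples are liftings of quantum linear spaces. Let $G$ be abelian, and take $g_i\in G$ and $\chi_i\in\hat G$ for $1\le i\le\theta$. Put $q_{ij}=\chi_j(g_i)$, and assume $q_{ij}q_{ji}=1$ for $i\ne j$ and $N_i:=\ord q_{ii}>1$. The algebra $A(\mu,\lambda)$ is generated by $\C G$ and elements $x_i\in P_{g_i}$, with relations
\begin{align}
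hx_i&=\chi_i(h)x_ih&&\text{for }h\in G,\notag\\
x_i^{N_i}&=\mu_i(1-g_i^{N_i})&&\text{for }1\le i\le\theta,\label{qls}\\
x_ix_j-q_{ij}x_jx_i&=\lambda_{ij}(1-g_ig_j)&&\text{for }1\le i<j\le\theta.\notag
\end{align}
The scalar $\mu_i$ is \emph{free} if $\chi_i^{N_i}=\eps$ and $g_i^{N_i}\ne1$. The scalar $\lambda_{ij}$ is \emph{free} if $\chi_i\chi_j=\eps$ and $g_ig_j\ne1$. Free scalars are arbitrary and the others are zero. By \cite[Section 5]{AS1} this is a pointed Hopf algebra of dimension $|G|\prod N_i$, and every $H$ with abelian $G$ and without adjacent vertices is of this form.

We proceed in four steps. First we bound $t(H)$ for all $H$ with diagonal $V$. In the next two sections we show that the bound has the right order, in odd and in even dimension. In the last section we remove the diagonal hypothesis in the dimensions where finiteness is claimed. The one-parameter families needed there are of the kind found in \cite{AS1,BDG,Ge,Gr1}; the new part is that there are no families in any other dimension.

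We do not prove the stronger statement one would like to have, that in each dimension all Hopf algebras fall into finitely many classes under cocycle deformations and twists together. All our results concern pointed Hopf algebras.

\section{The diagonal case}

\begin{thm}\label{upper}
There is an absolute constant $C$ with the following property. Let $H$ be pointed of dimension $n$ with $V$ diagonal, and let $\ell$ be the number of vertices with $q_{ii}=-1$. Then
$$t(H)\le\binom\ell2+C\kappa(n).$$
\end{thm}

For the proof we first count the choices made in a lifting. By complete reducibility there is a $G$-equivariant map $\iota:V\to H$ which on each $V_g$ is a section of $P_g\to V_g$. Any such \emph{section} extends to a Hopf algebra map $\pi:\T:=T(V)\#\C G\to H$. The map $\gr\pi$ is the projection onto $\B(V)\#\C G=\gr H$. The next lemma is a quantitative form of the stepwise lifting of relations in \cite{AS3,AG}.

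\begin{lemma}\label{count}
Let $V$ be diagonal and fix a section. Let $\N\subset I$ be a set of homogeneous elements, defined over $\Qb$, with $\pi(\N)\subset\Qb G$. Then $t(H)$ is at most the dimension of the space of $G$-invariant linear forms on $M$ that vanish on $\N$.
\end{lemma}

\begin{prf}
Put $J_d:=\ker\pi\cap\T_{\le d}$. As $\gr\pi$ is onto, $\T_{\le d}/J_d$ is the term $H_d$ of the coradical filtration, and $J_d/J_{d-1}\simeq I_d\ot\C G$. In particular $J_1=0$.

Assume that $J_{d-1}$ is defined over a field $F\supset\Qb$. Then $H_{d-1}$ has an $F$-form. The coproduct of $H_{d-1}$, its $G$-bimodule structure, the products of $V$ with $H_{d-2}$ and the restriction of $\pi$ to $\T_{\le d-1}$ are all defined over $F$.

The restriction $f$ of $\pi$ to $I_d$ takes values in $H_{d-1}$. The space $J_d$ is spanned by $J_{d-1}$ and the elements $(r-r')g$, where $r\in I_d$, $g\in G$ and $r'\in\T_{\le d-1}$ represents $f(r)$. So $J_d$ is defined over every extension of $F$ over which $f$ is defined. Now $f$ satisfies the following conditions:
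\begin{enumerate}
\item $f(g\cdot r)=gf(r)g^{-1}$ for $g\in G$.
\item $f(xs)=\pi(x)\pi(s)$ and $f(sx)=\pi(s)\pi(x)$ for $x\in V$, $s\in I_{d-1}$.
\item If $r$ has $G$-degree $g$, then
$$\Delta f(r)-f(r)\ot1-g\ot f(r)=(\pi\ot\pi)(\Delta r-r\ot1-g\ot r).$$
\item $f$ takes given values in $\Qb G$ on $\N\cap I_d$.
\end{enumerate}
In 2.\ we have $\pi(s)\in H_{d-2}$, and the right side of 3.\ involves only the values of $\pi$ on $\T_{\le d-1}$. Hence these are inhomogeneous linear equations for $f$ with coefficients in $F$.

Let $\varphi$ be the difference of two solutions. It is equivariant, factors through $M_d$, vanishes on $\N$ and maps $G$-degree $g$ into $P_g$. Composing with the maps $P_g\to V_g$ gives a Yetter-Drinfeld morphism $M_d\to V$, which is zero. So $\varphi(r)=\lambda(r)(1-g)$ for $r$ of $G$-degree $g$, where we set $\lambda=0$ in $G$-degree $1$. This $\lambda$ is an invariant form on $M_d$ that vanishes on $\N$.

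If these forms make up a space of dimension $e_d$, then $f$ lies in an affine space over $F$ of dimension at most $e_d$. So $J_d$ is defined over an extension of $F$ of transcendence degree at most $e_d$. By induction $\ker\pi$ is defined over a field of transcendence degree at most $\sum_de_d$.
\end{prf}

Call a relation of degree $\beta$ \emph{neutral} if $q(\alpha_k,\beta)=1$ for all $k$. The classes of the relations (a), (b), (c) span $M$. An invariant form is fixed by all $D_k$, so it vanishes on every relation that is not neutral. It remains to count the neutral ones.

\begin{prf}[Proof of Theorem \ref{upper}]
Write $\kappa=\kappa(n)$. Call a positive root $\alpha$ \emph{single} if $N_\alpha$ is prime to $N_\beta$ for all other $\beta\in\Delta_+$. If $\alpha$ is not single, some prime $p$ divides $N_\alpha$, $N_\beta$ and $|G|$, so $p^3$ divides $n$ by (\ref{nz}). Since $\prod N_\alpha$ divides $n$, at most $\kappa$ roots are not single.

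We claim that every component with at least two vertices has a root that is not single. Let $i,j$ be adjacent, and suppose that $\alpha_i$, $\alpha_j$ and $\alpha_i+\alpha_j$ are single. Their labels are $a=q_{ii}$, $b=q_{jj}$ and $e=abr$, where $r=q_{ij}q_{ji}$. These have pairwise coprime orders greater than $1$, so we may assume $a\ne-1$. Also $ar=eb^{-1}\ne1$. Hence $2\alpha_i+\alpha_j$ is a root, with label
$$a^4r^2b=a^2e^2b^{-1}.$$
The order of this label is a multiple of $\ord(a^2)>1$. So $\alpha_i$ is not single after all, which proves the claim.

Single roots have distinct labels, so a component contains at most $c$ of them. Let $S$ be the set of isolated vertices $i$ for which $\alpha_i$ is single. We conclude that there are at most $(c+1)\kappa$ positive roots besides the $\alpha_i$ with $i\in S$.

Let $i\in S$ and $N=N_{\alpha_i}$. The line $\C x_i$ is an eigenspace of $\tau$. Therefore it is a direct summand of the Yetter-Drinfeld module $V$, it lies in one $V_g$, and we may rescale the section on it. By the quantum binomial formula $\pi(x_i)^N$ lies in $P_{g^N}$, and it commutes with $g^N$. By (\ref{central}) it equals $\mu_i(1-g^N)$. We rescale so that $\mu_i\in\{0,1\}$, and apply Lemma \ref{count} with $\N=\{x_i^{N_{\alpha_i}}:i\in S\}$.

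At most $(c+1)\kappa$ relations of kind (a) remain. There are at most $(c+1)\kappa$ vertices that are not isolated, and each has at most $c$ neighbours. So there are $O(\kappa)$ relations of kind (c).

Finally suppose that the commutator of $i$ and $j$ is neutral, and call $j$ a \emph{partner} of $i$. Then $q_{ki}q_{kj}=1$ for all $k$. Taking $k=i$ and $k=j$ and using $q_{ij}q_{ji}=1$, we get $q_{jj}=q_{ii}^{-1}$. So $\alpha_i$ is not single. If $j'$ is a second partner of $i$, then $q_{kj}=q_{kj'}$ for all $k$, and
\begin{equation}\label{partner}
q_{jj'}q_{j'j}=q_{j'j'}q_{jj}=q_{jj}^2=q_{ii}^{-2}.
\end{equation}
If $q_{ii}\ne-1$, the partners of $i$ are therefore pairwise adjacent, and there are at most $c+1$ of them. This accounts for $O(\kappa)$ commutators. Every other neutral commutator joins two vertices with label $-1$, and there are at most $\binom\ell2$ such pairs.
\end{prf}

\section{The odd case}

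\begin{thm}\label{odd}
For odd $n$ we have
$$\tfrac15\kappa(n)-1\le\mab(n)\le m(n)\le C\kappa(n).$$
For a prime $p>7$ and $v\ge1$ we have
$$v-6\sqrt v-4\le\mab(p^v)<v.$$
\end{thm}

For the last lower bound we need the Hopf algebras $A(\gamma)$ of \cite{AS2}, which are also described in \cite[Section 3]{D}. Let $G$ be abelian, and let $g_i,\chi_i$ give a braiding of Cartan type $A_\theta$ with $N=\ord q_{ii}$ odd and greater than $3$. For $1\le i<j\le\theta+1$ put $h_{ij}=(g_i\cdots g_{j-1})^N$. Assume that all $\chi_i^N=\eps$ and all $h_{ij}\ne1$.

Then for every family of scalars $\gamma=(\gamma_{ij})$ there is a pointed Hopf algebra $A(\gamma)$ of dimension $|G|N^{\theta(\theta+1)/2}$, generated by $G$ and elements $x_i\in P_{g_i}$. Its root vectors $e_{ij}$, of degree $\alpha_i+\dots+\alpha_{j-1}$, satisfy
\begin{equation}\label{typeA}
e_{ij}^N=u_{ij}(\gamma):=\gamma_{ij}(1-h_{ij})+\sum_{i<k<j}C^j_{ik}\gamma_{ik}u_{kj}(\gamma),
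\end{equation}
with constants $C^j_{ik}\in\Qb$.

\begin{lemma}\label{lower}
Let $H$ be $A(\mu,\lambda)$ or $A(\gamma)$, and assume that the $\theta$ pairs $(g_i,\chi_i)$ are distinct. If $s$ of the free scalars, respectively of the $\gamma_{ij}$, are algebraically independent, then $t(H)\ge s-\theta$.
\end{lemma}

\begin{prf}
Let $H_F$ be a form of $H$ over an algebraically closed field $F\subset\C$. It contains $G$. The line $\C x_i$ is the $\chi_i$-eigenspace of $G$ in $P_{g_i}$, so it is defined over $F$. Choose $t_i\in\C^\times$ with $t_ix_i\in H_F$.

The elements $t_ix_i$ satisfy (\ref{qls}) or (\ref{typeA}), with each scalar multiplied by a monomial in the $t_i$. The right sides of these new relations lie in $FG$. So the new scalars lie in $F$; for (\ref{typeA}) this follows by induction on $j-i$. Hence $F(t_1,\dots,t_\theta)$ contains $s$ algebraically independent numbers.
\end{prf}

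\begin{prf}[Proof of Theorem \ref{odd}]
For odd $n$ the module $V$ is diagonal and no label is $-1$. So Theorem \ref{upper} gives $m(n)\le C\kappa(n)$.

Put $b=\sum_p\lfloor v_p/3\rfloor$, so that $b\ge\kappa(n)/5$. We may assume $b\ge2$. Write $n=p_1^3\cdots p_{b-1}^3n'$ with primes $p_s$, not necessarily distinct. Then $n'$ is still divisible by the cube of a prime. Let
$$G=\langle z_1\rangle\times\dots\times\langle z_{b-1}\rangle\times\langle h\rangle,\qquad\ord z_s=p_s,\quad\ord h=n'.$$
Let $\psi_s$ be a character of order $p_s$ that is trivial on all factors except $\langle z_s\rangle$. For each $s$ take the two pairs $(z_sh,\psi_s)$ and $(z_sh,\psi_s^{-1})$.

This is a quantum linear space with $\theta=2(b-1)$, and $A(\mu,\lambda)$ has dimension $n$. For each $s$ the two scalars $\mu$ are free, because $h^{p_s}\ne1$. The scalar $\lambda$ joining the two vertices is free too. Lemma \ref{lower} gives $\mab(n)\ge3(b-1)-2(b-1)=b-1$.

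Now let $n=p^v$ with $p>7$, and let $G$ be abelian. By \cite{AS3} the braiding is of finite Cartan type, with $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$, and the relations of kind (c) may be taken to be the quantum Serre relations. Suppose the Serre relation of degree $(1-a_{ij})\alpha_i+\alpha_j$ is neutral. Then
$$q_{ij}=q_{ii}^{a_{ij}-1},\qquad q_{ji}=q_{ii},\qquad q_{jj}=q_{ii}^{a_{ij}-1}.$$
Together with $q_{jj}^{a_{ji}}=q_{ii}^{a_{ij}}$, this shows that the order of $q_{ii}$ divides $a_{ij}a_{ji}-a_{ij}-a_{ji}$. That number is $3$, $5$ or $7$, so no Serre relation is neutral.

If a vertex had two partners $j,j'$, then by (\ref{partner}) the order of $q_{jj}$ would divide $2-a_{jj'}\le5$. So the neutral commutators involve disjoint pairs of vertices. By (\ref{central}) each is mapped by $\pi$ to some $\lambda_{ij}(1-g_ig_j)$, and we can rescale the section so that all $\lambda_{ij}\in\{0,1\}$. Lemma \ref{count} now gives $t(H)\le|\Delta_+|$, and $|\Delta_+|<v$ by (\ref{nz}).

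For the lower bound we may assume $v\ge4$. Let $\theta$ be the largest integer with $k:=v-\theta(\theta+3)/2\ge\theta+1$. Take
$$G=\langle z_1\rangle\times\dots\times\langle z_\theta\rangle\times\langle h\rangle,\qquad\ord z_i=p,\quad\ord h=p^k.$$
Put $g_i=z_ih$, $\chi_j(h)=1$ and $\chi_j(z_i)=\zeta^{a_{ij}}$, where $\zeta$ has order $p$ and $(a_{ij})$ is the Cartan matrix of type $A_\theta$. Then $\chi_j^p=\eps$, and $h_{ij}=h^{p(j-i)}\ne1$ because $p^{k-1}>\theta$. So $A(\gamma)$ has dimension $p^v$, and Lemma \ref{lower} gives $\mab(p^v)\ge\theta(\theta-1)/2$.

By maximality $v<(\theta^2+7\theta+8)/2$, so $\theta(\theta-1)/2>v-4\theta-4$. As $\theta\le\sqrt{2v}$, the claim follows.
\end{prf}

\section{The even case}

By (\ref{partner}), the only vertices that can have many partners are those with label $-1$. This is what makes even dimensions different.

\begin{thm}\label{even}
Let $n$ be even and $v=v_2$ the exponent of $2$ in $n$. Then
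$$\tfrac12v^2-v\log_2v-4v\le\mab(n)\le\tfrac12v^2+C\kappa(n).$$
For powers of $2$ the lower bound is sharp:
$$\mab(2^v)=\tfrac12v^2-v\log_2v+O(v).$$
\end{thm}

\begin{prf}
By (\ref{nz}) we have $\ell\le v$. So the first upper bound follows from Theorem \ref{upper}.

Let $G=\langle g\rangle$ be cyclic of even order at least $4\theta$, and let $\chi(g)=-1$. Take $g_i=g^{2i-1}$ and $\chi_i=\chi$ for $1\le i\le\theta$. The $g_i$ are distinct, and $g_ig_j\ne1$ for all $i,j$. So all $\theta(\theta+1)/2$ scalars in (\ref{qls}) are free. By Lemma \ref{lower},
\begin{equation}\label{clifford}
\mab(2^\theta|G|)\ge\binom\theta2 .
\end{equation}
We choose $\theta=v-\lceil\log_2v\rceil-2$ and $|G|=n/2^\theta$, so that $|G|\ge4v$. This gives the lower bound. If this $\theta$ is not positive, the bound is trivial.

Now let $n=2^v$ with $v\ge4$, and let $G$ be abelian of order $2^k$. Choose $x_i\in V_{g_i}$ with $G$ acting by a character $\chi_i$, and call $(g_i,\chi_i)$ the \emph{type} of $i$.

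Let $W$ be the span of the $x_i$ of one type $(g,\chi)$ with $\chi(g)=-1$. For $x,y\in W$ we have $\pi(xy+yx)=\lambda(x,y)(1-g^2)$ by (\ref{central}), with a symmetric bilinear form $\lambda$. The group $GL(W)$ acts on $V$ by Yetter-Drinfeld automorphisms. So we can change the section on each such $W$ until all $\lambda(x_i,x_j)$ are $0$ or $1$.

We apply Lemma \ref{count} with $\N$ the set of these commutators. An invariant form vanishes on the commutator of $i$ and $j$ unless $\chi_i\chi_j=\eps$. Together with the count in the proof of Theorem \ref{upper} this gives $t(H)\le L+O(v)$. Here $L$ is the number of pairs $\{i,j\}$ with label $-1$, different types and $\chi_i\chi_j=\eps$.

Sort the $\ell$ vertices with label $-1$ into classes according to the set $\{\chi_i,\chi_i^{-1}\}$. A class contains at most $2^{k+1}$ types. If it has $\ell'$ vertices, then by the Cauchy-Schwarz inequality it contains at most $\frac12\ell'^2(1-2^{-k-1})$ pairs of different types. As $\ell\le v-k$ by (\ref{nz}),
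$$L\le\tfrac12(v-k)^2(1-2^{-k-1}).$$
If $k\ge\log_2v$, then $L\le\frac12(v-\log_2v)^2$, which is enough. Otherwise write $k=\log_2v-j$ with $j>0$. Then $v-k\ge v/2$, and
$$L\le\tfrac12v^2-v\log_2v+\tfrac12(\log_2v)^2+v\,(j-2^{j-4}).$$
The function $j-2^{j-4}$ is bounded above, and the theorem follows.
\end{prf}

In particular, the maximum of $\mab(n)$ over $n\le x$ is asymptotic to $\frac12(\log_2x)^2$. The maximum of $m(n)$ over odd $n\le x$ has order $\log x$.

\section{The general case}

Now $G$ is an arbitrary finite group and $V$ need not be diagonal. No classification of Nichols algebras over non-abelian groups is used in this section.

\begin{thm}\label{main}
There are only finitely many isomorphism classes of pointed Hopf algebras of dimension $n$ if and only if $n$ is cube-free, the cube of a prime, $16$ or $24$.
\end{thm}

\begin{prf}
First let $n$ be none of these numbers. Then $n=8n'$ with $n'\ge4$, or $n=p^3n'$ with $p$ an odd prime and $n'>1$.

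In the first case (\ref{clifford}) with $\theta=2$ and $|G|=2n'$ gives $m(n)\ge1$. In the second case take $G=\langle g\rangle$ of order $pn'$, a character $\chi$ of order $p$, and the pairs $(g,\chi)$ and $(g,\chi^{-1})$. As $g^p\ne1$ and $g^2\ne1$, the three scalars in (\ref{qls}) are free. So $m(n)\ge1$ by Lemma \ref{lower}.

For the converse we must show $t(H)=0$. Decompose $V$ into simple Yetter-Drinfeld modules and choose a $G$-homogeneous basis in each summand. On each summand $\tau$ is a scalar. If $x,y$ are two basis vectors whose scalars have orders $N,N'$, then $N$ and $N'$ divide $|G|$. Lemma \ref{weyl} below and (\ref{nz}) show that
\begin{equation}\label{div}
NN'|G|\quad\text{divides}\quad n .
\end{equation}

Let $n$ be cube-free. Two basis vectors in the same summand would have $N=N'>1$, and then $N^3$ would divide $n$. So all summands are one-dimensional and $V$ is diagonal. Two vertices with label $-1$ are excluded in the same way. Thus $\ell\le1$ and $\kappa(n)=0$, and Theorem \ref{upper} gives $t(H)=0$.

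Let $n$ be $p^3$, $16$ or $24$. If $V=0$, then $H=\C G$. If $\dim V=1$, the only relation is normalized as in the proof of Theorem \ref{upper}, and $t(H)=0$. For $\dim V\ge2$, (\ref{div}) leaves three possibilities.

$\bullet$ $|G|=2$. Then $\B(V)$ is an exterior algebra and $H=A(\mu,\lambda)$. No scalar is free, because all $g_ig_j=1$.

$\bullet$ $|G|=p$ is odd and $\dim\B(V)=p^2$. There are only two positive roots, so $\theta=2$ and the vertices are not adjacent. Again $H=A(\mu,\lambda)$. The $\mu_i$ are not free, and $\lambda_{12}$ can be scaled to $0$ or $1$.

$\bullet$ $|G|\in\{4,6\}$, $N=N'=2$ and $\dim\B(V)=4$. By the last statement of Lemma \ref{weyl}, $\B(V)$ is non-zero in degree $2$, so $\dim V=2$. This excludes the symmetric group on three letters. Indeed, there $V$ would be supported on elements of odd order, and $\tau$ could not have the eigenvalue $-1$. So $G$ is abelian, there are two positive roots, and $H=A(\mu,\lambda)$.

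If one of $\mu_1,\mu_2,\lambda_{12}$ is zero, the other two can be scaled to $0$ or $1$. Otherwise $g_i^2\ne1$ and $\chi_i(g_i)=-1$, so each $g_i$ generates $G$. Since $g_1g_2\ne1$, we get $g_1=g_2$ and $\chi_1=\chi_2$. The three scalars are then the coefficients of a quadratic form on $V$, and a change of basis makes them $0$ or $1$.

In all cases $H$ is defined over $\Qb$.
\end{prf}

Divisibility results like the following go back to Gra\~na \cite{Gr2}. A $q$-Weyl freeness principle is used by Xiong \cite{X} for pointed Hopf algebras of square-free dimension. We need it on both sides at once.

\begin{lemma}\label{weyl}
Let $\B(V)$ be finite dimensional. Let $x\in V_g$ and $y\in V_h$ be different members of a $G$-homogeneous basis of eigenvectors of $\tau$. Let their eigenvalues $q,q'$ have orders $N,N'$. Then $NN'$ divides $\dim\B(V)$, and $yx\ne0$.
\end{lemma}

\begin{prf}
We begin with a fact from linear algebra. Let $X,D$ be operators on a finite dimensional space $U$ with $DX=1+qXD$, where $D$ is nilpotent and $q$ has order $N>1$. Then $N$ divides $\dim U$, and if $D^N=0$, then $\dim U=N\dim\ker D$.

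To see this, put $E=1+(q-1)XD$. Then $DE=qED$ and $EX=qXE$, and $E$ is the identity on $\ker D$. Applying a suitable power of $D$ to an eigenvector of $E$, we see that all eigenvalues of $E$ are powers of $q$. Let $U_j$, for $j$ modulo $N$, be the generalized eigenspace for $q^j$. Then $DU_j\subset U_{j-1}$ and $XU_{j-1}\subset U_j$. For $j\ne0$,
$$XD=\frac{E-1}{q-1}\ \text{ is invertible on }U_j,\qquad DX=\frac{qE-1}{q-1}\ \text{ is invertible on }U_{j-1}.$$
So $D:U_j\to U_{j-1}$ is bijective for $j=1,\dots,N-1$, and all $U_j$ have the same dimension. If $D^N=0$, then $U_0=D^{N-1}U_{N-1}$ is killed by $D$, so $\ker D=U_0$. This proves the fact.

Let $x^*,y^*$ be the dual basis vectors, extended by zero to the other degrees of $\B(V)$. Using the braided coproduct, define
$$\partial=(\id\ot x^*)\Delta,\qquad\partial'=(y^*\ot\id)\Delta.$$
Both are nilpotent, and they commute by coassociativity. For $a,b\in\B(V)$ we have
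$$\partial(ab)=a\,\partial(b)+\partial(a)\,(g\cdot b),\qquad\partial(g\cdot b)=q\;g\cdot\partial(b).$$
By the quantum binomial formula $\partial^N$ is again a skew derivation. It kills $V$, so $\partial^N=0$. Moreover $\partial(bx)=b+q\,\partial(b)x$. We apply the fact to $\partial$ and right multiplication by $x$, and get
$$\dim\B(V)=N\dim K,\qquad K:=\ker\partial .$$

The space $K$ is stable under $\partial'$. It is also stable under left multiplication by $y$, since $x^*(y)=0$ gives $\partial(yb)=y\,\partial(b)$. From $y^*(h\cdot b)=q'y^*(b)$ we get
$$\partial'(yb)=b+q'y\,\partial'(b).$$
A second application of the fact shows that $N'$ divides $\dim K$. Finally $\partial(yx)=y$, so $yx\ne0$.
\end{prf}

Two questions remain. Our upper bounds in even dimension require $V$ to be diagonal, and we do not know whether Theorem \ref{even} holds with $m$ in place of $\mab$.

It is also natural to expect that Theorem \ref{main} stays true for Hopf algebras that are not pointed. The infinite families above give one direction. The other would need new information even in square-free dimension, where the case of two primes was settled only recently \cite{ZLY}.

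\end{document}
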